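\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}

\title{Galerkin Projections and Hyperbolicity:\\ A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Galerkin projection of a hyperbolic system, for example onto a polynomial chaos space, need not be hyperbolic. Sufficient conditions and counterexamples are known, but the systems that stay hyperbolic have not been characterised. Here, this problem is solved near constant states for strictly hyperbolic systems, under a nondegeneracy assumption implied by genuine nonlinearity or by Galilean invariance. All projections are hyperbolic if and only if certain traces of matrix products, formed from the flux Jacobian alone, are unchanged when the order of the factors is reversed. In this case, a weighted norm built from the discrete multiplication operator gives estimates that are uniform in the basis, and the unmodified stochastic Galerkin and Fourier--Galerkin methods converge spectrally to smooth solutions of small oscillation. Otherwise, multivariate Legendre chaos loses hyperbolicity at arbitrarily small uncertainty, for all large degrees. In particular, the one-dimensional Euler equations of an ideal gas stay hyperbolic if and only if $\gamma=3$. For barotropic flow in several dimensions, the sharp threshold for the existence of the weighted norm is Mach number $1/2$.
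\end{abstract}

\section{Introduction}

Galerkin projections onto orthogonal bases give highly accurate approximations of smooth solutions, provided that the projected problem is stable. For hyperbolic conservation laws, they are applied in space, as in Fourier methods \cite{KO,BT}, and with respect to random parameters, as in stochastic Galerkin methods based on polynomial chaos \cite{GS,XK}. In the latter case, the result is a larger system of conservation laws. The first requirement for its stability is that it be hyperbolic again.

This requirement has been studied for many years. It holds for scalar equations \cite{GX}, for symmetric systems and systems with constant eigenvectors \cite{TLNE}, and for suitable formulations of the $p$-system \cite{GHS}. Linear systems are investigated in \cite{PX}. On the other hand, Despr\'es, Po\"ette, and Lucor \cite{DPL} found that hyperbolicity can be lost for the shallow water and Euler equations, see also \cite{JS}. Many modifications of the method have therefore been proposed, using entropy variables \cite{PDL}, nonconservative symmetric forms \cite{WTX}, Roe variables \cite{GH}, or other approximations of the nonlinear terms \cite{DEN}. The theory of Fourier methods meets the same obstacle. With a sharp cutoff, Bardos and Tadmor \cite{BT} and Duch\^ene and Marstrander \cite{DM} prove convergence for systems that are symmetric or have a Hamiltonian structure.

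However, to the author's knowledge, the basic question has remained open: \emph{which systems stay hyperbolic under the unmodified projection?} The difficulty is that a product of discrete multiplication operators is not the discrete multiplication operator of the product. Ranocha \cite{R} dealt with this defect for generalised summation-by-parts operators and scalar advection with variable speed. Extending \cite{M}, he kept the unsplit conservative form and used the \emph{discrete multiplication operator itself} as the weight of the norm, so that no product rule is needed. The same idea is applied here to systems, with a weight that is a nonlinear function of the discrete operator. For nondegenerate strictly hyperbolic systems near a constant state, such a weight turns out to exist whenever the projections are hyperbolic at all.

Section~\ref{sec:setting} introduces the operators and the trace condition. Its necessity is shown in section~\ref{sec:nec}. The weight is constructed in section~\ref{sec:weight}, which ends with the characterisation, Theorem~\ref{thm:main}. Convergence for nonlinear equations follows in section~\ref{sec:conv}, and several classes of systems are classified in section~\ref{sec:ex}. Section~\ref{sec:sum} collects the conclusions and the remaining questions. The appendix relates the notation and the results to earlier work.

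\section{Galerkin Multiplication Operators}
\label{sec:setting}

\subsection{General Setting}

Consider the system
\begin{equation}
\label{eq:CL}
  \partial_t q+\sum_{j=1}^d\partial_j f_j(q)=0,\qquad q\in\R^m,\qquad
  A(\xi,q):=\sum_{j=1}^d\xi_j f_j'(q),\quad |\xi|=1,
\end{equation}
with smooth fluxes. All sets of states below are relatively compact in the domain of the fluxes. A reference state $q_*$ is fixed, $\U_\delta$ is the open ball of radius $\delta$ around it, and $A_*(\xi)=A(\xi,q_*)$. The argument $\xi$ is often omitted.

A \emph{Galerkin space} $V$ is a finite-dimensional space of bounded complex functions on a probability space $\Omega$ that contains the constants and is closed under conjugation. It carries the $L^2$ norm $\norm{\cdot}$, and $P$ is the orthogonal projection onto $V$. The discrete multiplication operator of a bounded function $a$ is
\begin{equation}
  T(a)v=P(av),\qquad T(a)^*=T(a^*),\qquad \norm{T(a)}\le\sup|a|.
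\end{equation}
If $a$ is matrix valued, $T(a)$ acts on $V^m=\C^m\otimes V$. A constant matrix or vector $B$ is identified with $B\otimes I$.

The stochastic Galerkin system for a real unknown $q_h(t,x)\in V^m$ is
\begin{equation}
\label{eq:SG}
  \partial_t q_h+\sum_{j=1}^d\partial_j Pf_j(q_h)=0.
\end{equation}
Its flux Jacobian in the direction $\xi$ at a state $q$ is $\A=T\big(A(\xi,q)\big)$.

\begin{definition}
\label{def:GH}
The system \eqref{eq:CL} is \emph{Galerkin hyperbolic} at $q_*$ if there is a $\delta>0$ such that $T(A(\xi,q))$ has only real eigenvalues for all $\xi$, all Galerkin spaces $V$, and all $q\in V^m$ with values in $\U_\delta$.
\end{definition}

The radius $\delta$ must not depend on $V$, since the basis is refined while the uncertainty stays fixed. Real eigenvalues alone give no estimates. These require the following stronger property.

\begin{definition}
\label{def:weight}
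A \emph{uniform weight} on an open set $\U\subset\R^m$ assigns an operator $H(\xi,q)$ on $V^m$ to each $\xi$, each $V$, and each measurable $q$ with values in a compact subset of $\U$, such that
\begin{enumerate}
\item $H$ and $H\,T(A(\xi,q))$ are Hermitian, and $C^{-1}\le H\le C$ for a fixed constant $C$,
\item $H$ is a smooth function of $\xi$ and $q\in L^\infty$, and each derivative is bounded independently of $V$, $\xi$, and $q$,
\item $H(\xi,\tau q)=\tau H(\xi,q)\tau^{-1}$ whenever $\tau$ is the composition with a measure preserving bijection of $\Omega$ and $\tau V=V$.
\end{enumerate}
\end{definition}

\subsection{The Trace Condition}

For $z$ outside the spectrum of $A_*$, let $R(z)=(z-A_*)^{-1}$.

\begin{definition}
The \emph{trace condition} holds on $\U_\delta$ if
\begin{equation}
\label{eq:trace}
  \tr(C_1C_2\cdots C_n)=\tr(C_n\cdots C_2C_1),\qquad
  C_i=R(z)B_i,\quad B_i=A(q_i)-A_*,
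\end{equation}
for all $\xi$, $z$, $n$, and $q_1,\dots,q_n\in\U_\delta$.
\end{definition}

By multilinearity, \eqref{eq:trace} then holds for all $B_i$ in the real linear space
\begin{equation}
  \B=\B(\xi)=\operatorname{span}\{A(\xi,q)-A_*(\xi): q\in\U_\delta\}.
\end{equation}
Both sides are rational in $z$, so it suffices to consider real $z$. The identity is trivial for $n\le2$.

\begin{remark}
\label{rem:finite}
The condition can be decided by a finite computation. The traces of all words in given $m\times m$ matrices are universal polynomials in the traces of the words of length at most $m^2$ \cite{Raz}. Applying this to the tuples $(C_i)$ and $(C_i^T)$ shows that it suffices to check $n\le m^2$, with the $B_i$ taken from a basis of $\B$.
\end{remark}

\subsection{Nondegenerate Strictly Hyperbolic Systems}

The system is \emph{strictly hyperbolic} at $q_*$ if each $A_*(\xi)$ has distinct real eigenvalues $\lambda_1,\dots,\lambda_m$. Let $l_\alpha,r_\alpha$ be real left and right eigenvectors of $A_*(\xi)$ with $l_\alpha^Tr_\alpha=1$. The system will be called \emph{nondegenerate} at $q_*$ if, for all $\xi$ and $\alpha$,
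\begin{equation}
\label{eq:nondeg}
  q\mapsto l_\alpha^TA(\xi,q)\,r_\alpha\quad\text{is not constant on any neighbourhood of }q_*.
\end{equation}
The gradient of this function at $q_*$ is the gradient of the $\alpha$th wave speed. Hence, \eqref{eq:nondeg} holds for genuinely nonlinear fields and for all fields of a Galilean invariant system, including the linearly degenerate ones.

\section{Loss of Hyperbolicity}
\label{sec:nec}

Neither strict hyperbolicity nor \eqref{eq:nondeg} is needed in this section. Suppose that \eqref{eq:trace} fails for some $\xi$, some real $z$, and $q_1,\dots,q_n\in\U_\delta$. Then $n\ge3$. Set $q_0=q_*$ and
\[
  \kappa=\tr(C_1\cdots C_n)-\tr(C_n\cdots C_1)\in\R\setminus\{0\}.
\]

\subsection{Hermitian Coefficients}

Let $e_1,\dots,e_n$ be the unit vectors of $\C^n$, $e_{n+1}=e_1$, and $\zeta=\exp(\I\pi/(2n))$. For real $s,\varepsilon$, define
\begin{equation}
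\label{eq:ring}
  X_i=sI+\varepsilon\big(\zeta e_ie_{i+1}^T+\bar\zeta e_{i+1}e_i^T\big),\qquad
  \A(s,\varepsilon)=A_*\otimes I+\sum_{i=1}^nB_i\otimes X_i.
\end{equation}
The $X_i$ are Hermitian, and
\[
  \Delta(s,\varepsilon)=\frac{\det\big(z-\A(s,\varepsilon)\big)}{\det(z-A_*)^n}
  =\det\Big(I-\sum_iC_i\otimes X_i\Big)
\]
is a polynomial in $(s,\varepsilon)$. For $s=0$ and small $\varepsilon$,
\begin{equation}
  \log\Delta(0,\varepsilon)=-\sum_{k\ge1}\frac1k\sum_{i_1,\dots,i_k}
  \tr(C_{i_1}\cdots C_{i_k})\,\tr(X_{i_1}\cdots X_{i_k}).
\end{equation}
The last trace is a sum over the closed walks on the cycle $1,\dots,n$ that use the edges $i_1,\dots,i_k$ in this order. A forward step contributes $\varepsilon\zeta$ and a backward step $\varepsilon\bar\zeta$. Since the $C_i$ are real, walks with equally many steps of both kinds give real terms. The only other closed walks with $k\le n$ are the $n$ forward and the $n$ backward loops around the cycle. As $\zeta^n=\I$,
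\begin{equation}
  \operatorname{Im}\log\Delta(0,\varepsilon)=-\kappa\varepsilon^n+O(\varepsilon^{n+1}).
\end{equation}
Thus, $\operatorname{Im}\Delta$ is not the zero polynomial, and it is nonzero at points $(s,\varepsilon)$ arbitrarily close to $(\frac1{n+1},0)$. Since $z$ is real, $\A(s,\varepsilon)$ has a nonreal eigenvalue at each such point.

Let $D\ge2n$. The real symmetric $D\times D$ matrices
\[
  \widetilde X_i=\begin{pmatrix}\operatorname{Re}X_i&-\operatorname{Im}X_i\\ \operatorname{Im}X_i&\operatorname{Re}X_i\end{pmatrix}\oplus sI
\]
are simultaneously unitarily equivalent to $X_i\oplus\overline{X_i}\oplus sI$. Hence, $\widetilde\A=A_*\otimes I+\sum_iB_i\otimes\widetilde X_i$ has a nonreal eigenvalue, too.

\subsection{Legendre Chaos}
\label{sec:legendre}

Let $V_{D,p}$ be the space of polynomials of total degree at most $p$ on $[-1,1]^D$, with the uniform probability measure $\mu$. Write $y'=(y_1,\dots,y_{D-1})$ and $\varphi=(1,\sqrt3y_1,\dots,\sqrt3y_{D-1})^T$. The linear map $\theta\mapsto\int\theta\varphi\varphi^T\dif\mu$ from polynomials in $y'$ of degree at most two to symmetric $D\times D$ matrices is injective, because the entries of $\varphi\varphi^T$ span its domain. The dimensions agree, so it is bijective. It maps $1$ to $I$. If $(s,\varepsilon)$ is close enough to $(\frac1{n+1},0)$, the preimages $\theta_i$ of $\widetilde X_i$ and $\theta_0=1-\sum_{i\ge1}\theta_i$ are therefore positive on the cube, and
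\[
  \widetilde\A=\sum_{i=0}^nA(q_i)\otimes\int\theta_i\varphi\varphi^T\dif\mu.
\]

Divide $[-1,1]^{D-1}$ into small boxes. Split each box into $n+1$ parts whose measures are the integrals of $\theta_0,\dots,\theta_n$ over the box, and set $q(y')=q_i$ on the $i$th part. As the boxes shrink,
\begin{equation}
\label{eq:block}
  \int A(q(y'))\otimes\varphi\varphi^T\dif\mu
\end{equation}
tends to $\widetilde\A$, so it has a nonreal eigenvalue for a fine partition. Mollification followed by Bernstein approximation shows that this step function is an $L^1$ limit of polynomials with values in the convex hull of $q_0,\dots,q_n$. Consequently, \eqref{eq:block} has a nonreal eigenvalue for some polynomial $q(y')$ with values in $\U_\delta$.

Let $p\ge\max\{1,\deg q\}$, so that $q\in V_{D,p}^m$, and let $\ell_j$ be the orthonormal Legendre polynomials. Since $q$ does not depend on $y_D$, the operator $T(A(q))$ is block diagonal with respect to
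\[
  V_{D,p}=\bigoplus_{j=0}^p\ell_j(y_D)\,V_{D-1,p-j},
\]
and its block for $j=p-1$ is \eqref{eq:block}. This establishes

\begin{theorem}
\label{thm:nec}
Suppose that \eqref{eq:trace} fails for $n$ states in $\U_\delta$, and let $D\ge2n$. Then there is a polynomial $q$ with values in $\U_\delta$ such that, for all large $p$, the system \eqref{eq:SG} with $V=V_{D,p}$ has a nonreal wave speed at $q$.
\end{theorem}

By Remark~\ref{rem:finite}, $D=2m^2$ random variables are always enough.

\section{Weighted Norms}
\label{sec:weight}

In this section, the system is strictly hyperbolic and nondegenerate at $q_*$, and the trace condition holds on some ball $\U_{\delta_0}$.

\subsection{Continuous Setting}

Let $S(q)=\sum_\alpha l_\alpha(q)l_\alpha(q)^T$, where $l_\alpha(q)$ are the left eigenvectors of $A(q)$. This matrix is positive definite and $SA$ is symmetric. Its projection $T(S)$ is in general not a weight, because the last term in
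\[
  T(S)T(A)=T(SA)-PS(I-P)A
\]
need not be Hermitian. As in \cite{R}, the weight will instead be formed from $\A=T(A)$ after the projection. This requires discrete versions of the left eigenvectors and, since operators do not commute, a suitable normalisation of them.

Fix $\xi$ and $\alpha$, and write $\lambda,l,r$ for $\lambda_\alpha,l_\alpha,r_\alpha$. By \eqref{eq:nondeg}, there is a state $q'\in\U_{\delta_0}$ such that a real multiple $B$ of $A(q')-A_*$ satisfies $l^TBr=1$. The matrix $(z-\lambda)R(z)B$ is holomorphic near $z=\lambda$. Its value there is $rl^TB$, which has the simple eigenvalue $1$. Let $Q(z)$ be the spectral projection for the eigenvalue near $1$. It has rank one, is holomorphic near $\lambda$ and real for real $z$, and $Q(\lambda)=rl^TB$. Therefore,
\begin{equation}
\label{eq:ab}
  BQ(z)=a(z)b(z)^T,\qquad a(z)=BQ(z)r,\qquad b(z)^T=\frac{l^TBQ(z)}{l^TBQ(z)r},
\end{equation}
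where $l^Ta(\lambda)=b(\lambda)^Tr=1$. Choose a circle $\Gamma$ around $\lambda$ so small that $a,b$ are holomorphic on a neighbourhood of the closed disc, and that this disc contains no other eigenvalue of $A_*$.

For $z\in\Gamma$ and $B_1,\dots,B_n\in\B$,
\begin{equation}
\label{eq:coeff}
  b^TRB_1RB_2\cdots RB_nR\,a=\tr\big(C_1\cdots C_n\,RBQ\big).
\end{equation}
For fixed $z$, the matrix $RBQ$ is a polynomial in $RB$. Applying \eqref{eq:trace} to each of its monomials and using the cyclicity of the trace shows that \eqref{eq:coeff} \emph{is unchanged if the order of $B_1,\dots,B_n$ is reversed}.

\subsection{Discrete Setting}

Let $V$ be arbitrary and let $q$ take values in $\U_\delta$, $\delta\le\delta_0$. Then $\norm{\A-A_*}=O(\delta)$. Here and below, the constants do not depend on $V$ or $q$. Expanding $A(q)-A_*$ in a basis $(B_i)$ of $\B$ gives $\A=A_*+\sum_iB_i\otimes X_i$ with Hermitian operators $X_i$ on $V$. For small $\delta$, the Neumann series for $(z-\A)^{-1}$ converges on $\Gamma$, and
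\begin{equation}
  g(z):=b(z)^T(z-\A)^{-1}a(z)
  =\sum_{n\ge0}\;\sum_{i_1,\dots,i_n}\big(b^TRB_{i_1}\cdots RB_{i_n}R\,a\big)\,X_{i_1}\cdots X_{i_n}.
\end{equation}
Taking the adjoint reverses the products of the $X_i$ and conjugates the scalar coefficients. By the symmetry of \eqref{eq:coeff}, $g(z)^*=g(\bar z)$. Define
\begin{equation}
\label{eq:LG}
  L=\frac1{2\pi\I}\oint_\Gamma b(z)^T(z-\A)^{-1}\dif z,\qquad
  G_j=\frac1{2\pi\I}\oint_\Gamma z^jg(z)\dif z,\quad j\in\{0,1\}.
\end{equation}
Thus, $L$ maps $V^m$ to $V$, and $G_0,G_1$ are Hermitian operators on $V$. Evaluating the residues for $\A=A_*$ yields
\begin{equation}
\label{eq:near}
  L=l^T+O(\delta),\qquad G_0=I+O(\delta).
\end{equation}

Let $\Pi$ be the spectral projection of $\A$ for the eigenvalues inside $\Gamma$. Since $\Pi=rl^T+O(\delta)$, its rank is $\dim V$. The function $(z-\A)^{-1}(I-\Pi)$ is holomorphic inside $\Gamma$, so $L=L\Pi$. Moreover, $L$ is onto by \eqref{eq:near}. Hence, $\ker L=\ker\Pi$ is invariant under $\A$, and there is an operator $Z$ on $V$ with
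\begin{equation}
\label{eq:intertwine}
  L\A=ZL.
\end{equation}
Because $(z^j-\A^j)(z-\A)^{-1}$ is a polynomial in $z$, inserting a factor $z^j$ into the integral defining $L$ gives $L\A^j$. Together with \eqref{eq:intertwine}, this implies
\[
  \oint_\Gamma h(z)\,(z-Z)\,b(z)^T(z-\A)^{-1}\dif z=0
\]
for all polynomials $h$. By Taylor expansion, it holds for the components of $a$ as well. Therefore,
\begin{equation}
\label{eq:GZ}
  G_1=ZG_0.
\end{equation}

Carry out this construction for every $\alpha$ and set
\begin{equation}
\label{eq:H}
  H=\sum_{\alpha=1}^mL_\alpha^*\,G_{0,\alpha}^{-1}\,L_\alpha .
\end{equation}
By \eqref{eq:near}, $H=\sum_\alpha l_\alpha l_\alpha^T+O(\delta)$ is uniformly bounded and positive definite for small $\delta$. By \eqref{eq:intertwine} and \eqref{eq:GZ},
\[
  H\A=\sum_{\alpha=1}^mL_\alpha^*\,G_{0,\alpha}^{-1}G_{1,\alpha}G_{0,\alpha}^{-1}\,L_\alpha
\]
is Hermitian.

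For directions near $\xi$, the states $q'$ and the circles $\Gamma$ can be kept fixed, and $a,b$ depend smoothly on the direction. The map $q\mapsto A(\xi,q)$ is smooth on $L^\infty$, and $T$ is linear with norm one. The operator $H$ is obtained from $\A$ by products, adjoints, contour integrals, and uniformly bounded inverses. This gives properties~2 and~3 of Definition~\ref{def:weight}, locally in $\xi$. Finitely many such neighbourhoods cover the sphere. Taking the smallest $\delta$ and combining the local weights by a smooth partition of unity in $\xi$ preserves all three properties.

Finally, an operator that is self-adjoint in a weighted norm has real eigenvalues. Combined with Theorem~\ref{thm:nec}, this gives the main result.

\begin{theorem}
\label{thm:main}
Let \eqref{eq:CL} be strictly hyperbolic and nondegenerate at $q_*$. The following are equivalent.
\begin{enumerate}
\item The system is Galerkin hyperbolic at $q_*$.
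\item The requirement of Definition~\ref{def:GH} holds for the Legendre chaos spaces $V_{D,p}$.
\item The trace condition \eqref{eq:trace} holds on some ball around $q_*$.
\item There is a uniform weight on some ball around $q_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption \eqref{eq:nondeg} cannot be omitted. The flux $f(u,v)=(v^2/2,\;v+u^2/2)$ is strictly hyperbolic at the origin and fulfils the trace condition by Theorem~\ref{thm:two} below. The eigenvalues $z$ of $\A$ are the numbers for which $z(z-1)$ is an eigenvalue of $T(u)T(v)$. By section~\ref{sec:legendre} with $D=2$, there are quadratic polynomials $u,v=O(\varepsilon)$ for which $T(u),T(v)$ have the blocks $\varepsilon\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\varepsilon\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This yields $z(z-1)=\pm\I\varepsilon^2$.
\end{remark}

\begin{remark}
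Condition \eqref{eq:trace} has the form of Kolmogorov's cycle criterion for reversible Markov chains \cite{Kol}. Determinants of pencils evaluated at matrices of all sizes are studied in \cite{KV}. Symmetrising a spectral root of a self-adjoint operator function by a contour integral, as in \eqref{eq:GZ}, is a classical device of Markus, Matsaev, and Virozub, see \cite{Mar}. The new step is the extraction of such a function from \eqref{eq:trace} by means of \eqref{eq:ab}.
\end{remark}

\section{Convergence for Nonlinear Equations}
\label{sec:conv}

Suppose that there is a uniform weight on $\U$. Let $q(t,x,y)$ be a $C^\infty$ solution of \eqref{eq:CL} on $[0,t_1]\times\mathbb T^d\times[-1,1]^D$ with values in $\U$, where $\mathbb T=\R/2\pi\Z$ and $D\ge0$. In order to treat both methods at once, take $\Omega=\mathbb T^d\times[-1,1]^D$ and
\begin{equation}
\label{eq:V}
  V=\operatorname{span}\{\mathrm e^{\I k\cdot x}:k\in\K\}\otimes V_{D,p},
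\end{equation}
where $\K=-\K\subset\Z^d$ is finite and contains all $k$ with $|k|\le p$. Then \eqref{eq:SG} with $q_h(0)=Pq(0)$ is an ordinary differential equation in $V^m$. All constants in this section are independent of $p$ and $\K$.

Let $\jb k=1+|k|$. The Fourier multipliers in $x$ with symbols $|k|$ and $\jb k$ are written as $|\nabla|$ and $\jb\nabla$, and $\norm v_s=\norm{\jb\nabla^sv}$.

\subsection{Linear Estimates}

Assume that $q_h$ takes values in a compact subset of $\U$, and that $q_h$, $\partial_tq_h$, and their $x$-derivatives up to order $d+2$ are bounded pointwise. Consider
\begin{equation}
\label{eq:lin}
  \partial_tv+\sum_jT\big(f_j'(q_h)\big)\partial_jv=h,\qquad v(t),h(t)\in V^m.
\end{equation}
Since the weight depends on $\xi$, a discrete version of the usual symbolic calculus \cite{Met} is needed. Let $Y=H(\xi,q_h)^{1/2}$ and $M=Y\A Y^{-1}$. The operator $M$ is Hermitian. By Cauchy's formula, $Y$ inherits properties~2 and~3 of Definition~\ref{def:weight}, and so do $Y^{-1}$, $\A$, $M$, and their products.

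Let $X$ be one of these operators, with blocks $X_{k'k}$ between the Fourier modes. Translating $q_h$ by $x_0$ multiplies $X_{k'k}$ by $\mathrm e^{\I(k'-k)\cdot x_0}$. Differentiating $d+2$ times with respect to $x_0$ gives
\begin{equation}
\label{eq:decay}
  \norm{X(\xi)_{k'k}}+\norm{\partial_tX(\xi)_{k'k}}
  +\frac{\norm{X(\xi)_{k'k}-X(\xi')_{k'k}}}{|\xi-\xi'|}\le C\jb{k'-k}^{-d-2}.
\end{equation}
Set $\omega_k=k/|k|$, with an arbitrary unit vector $\omega_0$, and define $\widehat X_{k'k}=X(\omega_k)_{k'k}$. For two such operators $X,W$,
\begin{align*}
  (\widehat X\widehat W-\widehat{XW})_{k'k}&=\sum_{j\in\K}\big(X(\omega_j)-X(\omega_k)\big)_{k'j}W(\omega_k)_{jk},\\
  \big((\widehat M)^*-\widehat M\big)_{k'k}&=\big(M(\omega_{k'})-M(\omega_k)\big)_{k'k}.
\end{align*}
Moreover, $|\omega_j-\omega_k|\le4|j-k|/\jb k$, and $\jb k^{-d-1}$ is summable. Hence, \eqref{eq:decay} and Young's inequality show that
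\[
  \widehat X,\quad \partial_t\widehat X,\quad \big[|\nabla|,\widehat X\big],\quad
  (\widehat X\widehat W-\widehat{XW})\jb\nabla,\quad \big((\widehat M)^*-\widehat M\big)\jb\nabla
\]
are uniformly bounded. Choosing $X=Y^{-1}$ and $W=Y$ shows that the energy
\[
  \mathcal E(v)=\norm{\widehat Yv}^2+\norm v_{-1}^2
\]
is equivalent to $\norm v^2$. The spatial operator in \eqref{eq:lin} is $\I\widehat\A|\nabla|$. Up to bounded operators, $\widehat Y\widehat\A|\nabla|$ equals $\widehat M|\nabla|\widehat Y$, because $Y\A=MY$, and $\widehat M|\nabla|$ is Hermitian. Since $\jb\nabla^{-1}\widehat\A|\nabla|$ is also bounded,
\begin{equation}
\label{eq:energy}
  \frac{\mathrm d}{\mathrm dt}\mathcal E(v)\le C\big(\mathcal E(v)+\norm h^2\big).
\end{equation}

\subsection{Error Estimates}

The Fourier--Legendre coefficients of $q$ decay faster than any power. Thus, $q-Pq$ and its derivatives in $t$ and $x$ are pointwise $O(p^{-\nu})$ for every $\nu$. The error $\eta=q_h-Pq$ vanishes initially and solves
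\begin{equation}
\label{eq:error}
  \partial_t\eta+\sum_j\partial_jP\big(f_j(Pq+\eta)-f_j(Pq)\big)=\varrho:=\sum_j\partial_jP\big(f_j(q)-f_j(Pq)\big).
\end{equation}
Fix $s=2d+3$. Then $\norm\varrho_s\le C_\nu p^{-\nu}$.

Consider the largest time interval starting at zero on which $\norm\eta_s\le p^{-D-1}$. Sobolev's inequality in $x$ and the inverse inequality in $y$ give $\sup|v|\le Cp^D\norm v_d$ on $V^m$. Hence, the $x$-derivatives of $\eta$ up to order $d+3$ are pointwise $O(1/p)$. In particular, $q_h$ stays in a fixed compact subset of $\U$ for large $p$.

By the chain rule, a derivative of $f_j(Pq+\eta)-f_j(Pq)$ of order at most $s+1$ is a sum of bounded functions times nonempty products of $\eta$ and its derivatives. In each product, all factors except one have order at most $d+2$ and are bounded pointwise. This has two consequences. Firstly, \eqref{eq:error} gives $\norm{\partial_t\eta}_{s-1}\le Cp^{-D-1}$, so $q_h$ satisfies the assumptions of the previous subsection. Secondly, for $|\beta|\le s$, the function $v=\partial_x^\beta\eta$ solves \eqref{eq:lin} with $\norm h\le C(\norm\eta_s+\norm\varrho_s)$.

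Summing \eqref{eq:energy} over $\beta$ and applying Gr\"onwall's inequality results in $\norm\eta_s\le C_\nu p^{-\nu}$ for all $\nu$. For large $p$, this improves the assumed bound, and the interval is all of $[0,t_1]$.

The bounds on $\norm\eta_s$ and $\norm{\partial_t\eta}_{s-1}$ do not depend on $\K$. For fixed $p$ and $\K\uparrow\Z^d$, the Arzel\`a--Ascoli theorem gives a subsequence converging in $C([0,t_1];H^{s-1})$. Its limit is a classical solution of \eqref{eq:SG} with $V=V_{D,p}$ and obeys the same bounds. Altogether, this establishes

\begin{theorem}
\label{thm:conv}
Let there be a uniform weight on $\U$, and let $q$ be a smooth solution as above. For all large $p$, the solution of \eqref{eq:SG} in the space \eqref{eq:V} exists on $[0,t_1]$, and
\[
  \sup_{t,x,y}|q_h-q|\le C_\nu\,p^{-\nu}\qquad\text{for every }\nu>0,
\]
uniformly in $\K$. The stochastic Galerkin system without spatial discretisation has a classical solution on $[0,t_1]$ with the same error bound.
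\end{theorem}

For $D=0$, this is spectral convergence of the unfiltered Fourier--Galerkin method. Only the range of $q$ is restricted. Its derivatives and the time $t_1$ may be large.

\section{Examples}
\label{sec:ex}

\subsection{Structural Conditions}
\label{sec:struct}

The trace condition holds in each of the following cases.
\begin{itemize}
\item \emph{Symmetric and Hamiltonian systems.} Suppose that $JA(q)$ is symmetric for an invertible symmetric matrix $J$ that does not depend on $q$ and may be indefinite. With $N=J(z-A_*)$, one has $C_i^T=NC_iN^{-1}$, which implies \eqref{eq:trace}.
\item \emph{One nonlinear flux component.} If only the last row of $A$ depends on $q$, then $C_i=(Re_m)w_i^T$ for some vectors $w_i$, and both sides of \eqref{eq:trace} equal $\prod_iw_i^TRe_m$. This covers all one-dimensional moment systems in which the flux of each moment is the next moment and the last flux is given by an arbitrary closure.
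\item \emph{Triangular couplings.} If $A(\xi,q)$ is block triangular in a basis independent of $q$, the traces in \eqref{eq:trace} are sums over the diagonal blocks. Thus, it suffices that each diagonal block satisfies the condition.
\end{itemize}

\subsection{Systems of Two Equations}

Let $d=1$ and $m=2$. The expression $\tr(C_1C_2C_3)-\tr(C_3C_2C_1)$ is a nonzero alternating trilinear form on the three-dimensional space $\R^{2\times2}/\R I$. Hence, \eqref{eq:trace} holds for $n=3$ if and only if
\begin{equation}
\label{eq:dim}
  \dim\big(R(z)\B+\R I\big)=\dim\big(\B+\R(z-A_*)\big)\le3
\end{equation}
for all real $z$ outside the spectrum. In this case, all $C_i$ are linear combinations of $I$ and two matrices $C,C'$. By the Cayley--Hamilton theorem, the trace of a word in $C,C'$ is a polynomial in $\tr C$, $\tr C'$, $\det C$, $\det C'$, and $\tr CC'$. These numbers do not change if both matrices are transposed, so \eqref{eq:trace} follows for all $n$. Evaluating \eqref{eq:dim} gives

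\begin{theorem}
\label{thm:two}
A system of two equations in one dimension fulfils the trace condition if and only if either $\dim\B\le2$, or $\dim\B=3$ and $I,A_*\in\B$.
\end{theorem}

Thus, every nondegenerate strictly hyperbolic system of two equations with quadratic flux is Galerkin hyperbolic. In contrast, consider the Langmuir flux $f(u,v)=(k_1u,k_2v)/(1+u+v)$ of chromatography, with $0<k_1<k_2$. Here, $\B$ consists of the products of $\operatorname{diag}(k_1,k_2)$ with the matrices that have equal column sums. This space has dimension three and does not contain $I$, so Theorem~\ref{thm:nec} applies.

\subsection{Euler Equations}

For an ideal gas in one dimension with velocity $u$, sound speed $c>0$, and adiabatic exponent $\gamma>1$, the Jacobian in the conserved variables is
\[
  A=\begin{pmatrix}
  0&1&0\\
  \frac{\gamma-3}2u^2&(3-\gamma)u&\gamma-1\\[2pt]
  \frac{\gamma-2}2u^3-\frac{uc^2}{\gamma-1}&\frac{c^2}{\gamma-1}+\frac{3-2\gamma}2u^2&\gamma u
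  \end{pmatrix}.
\]
The wave speeds are $u$ and $u\pm c$, so the system is strictly hyperbolic and nondegenerate. The functions $1,u,u^2,u^3,c^2,uc^2$ are linearly independent on every open set. Therefore,
\[
  \B=\operatorname{span}\big\{e_3e_1^T,\;e_3e_2^T,\;(3-\gamma)e_2e_1^T,\;\operatorname{diag}(0,3-\gamma,\gamma)\big\}.
\]
For $\gamma=3$, only the last row varies and the trace condition holds.

For $\gamma\ne3$, choose $B_1=e_3e_1^T$, $B_2=e_2e_1^T$, and $B_3=\operatorname{diag}(0,3-\gamma,\gamma)$. Let $R^t=(z-A_*-tB_3)^{-1}$. Its derivative at $t=0$ is $\dot R=RB_3R$. The $(1,3)$ entry of $R^t(z-A_*-tB_3)=I$ reads
\[
  (\gamma-1)R^t_{12}=(z-\gamma u_*-\gamma t)R^t_{13}.
\]
Using this identity, its derivative, and $R_{13}=(\gamma-1)/\det(z-A_*)$,
\[
  \tr(C_1C_2C_3)-\tr(C_3C_2C_1)=R_{12}\dot R_{13}-R_{13}\dot R_{12}
  =\frac{\gamma R_{13}^2}{\gamma-1}=\frac{\gamma(\gamma-1)}{\det(z-A_*)^2}\ne0.
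\]
By multilinearity, \eqref{eq:trace} fails for three states in every ball. This yields

\begin{theorem}
\label{thm:euler}
At any state with positive density and pressure, the one-dimensional Euler equations are Galerkin hyperbolic if and only if $\gamma=3$. For $\gamma\ne3$, Legendre chaos in six or more random variables loses hyperbolicity at polynomial states arbitrarily close to the constant one in the maximum norm, for all sufficiently large degrees.
\end{theorem}

The failure for $\gamma\ne3$ carries over to several dimensions by taking velocities parallel to $\xi$.

\subsection{Barotropic Flow}

Consider $q=(\rho,\rho u)$ and
\begin{equation}
\label{eq:baro}
  \partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
  \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\Phi(\rho)=0,\qquad c^2=\Phi'(\rho)>0,
\end{equation}
which includes the shallow water equations. Here, the size of the admissible set of states can be determined, and the multiple eigenvalue occurring for $d\ge3$ causes no difficulty.

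Let $w=u\cdot\xi$ and $u_\perp=u-w\xi$. Split a perturbation into its density $\sigma$, normal momentum $m_\parallel$, and tangential momentum $m_\perp$. Then
\[
  \A=\begin{pmatrix}\A_1&0\\F&T(w)\end{pmatrix},\qquad
  \A_1=\begin{pmatrix}0&I\\T(c^2-w^2)&2T(w)\end{pmatrix},\qquad
  F=\big(-T(wu_\perp),\;T(u_\perp)\big).
\]
Assume that, for some $\vartheta>0$,
\begin{equation}
\label{eq:mach}
  |u-u'|\le c(\rho)-\vartheta\qquad\text{for all }(\rho,\rho u),(\rho',\rho'u')\in\U.
\end{equation}
A Galilean transformation conjugates $\A$ by a constant matrix and adds a real multiple of $I$. Thus, $\U$ may be assumed to contain a state at rest, so that $c^2-w^2\ge\vartheta^2$. Then $\A_1$ is self-adjoint with respect to the positive weight $\operatorname{diag}(T(c^2-w^2),I)$.

Let $\mathcal I$ be the smallest closed interval containing the values of $w$ on $\U$. It contains the spectrum of $T(w)$. A number $\lambda$ is an eigenvalue of $\A_1$ if and only if $T(c^2-(w-\lambda)^2)$ is singular. By \eqref{eq:mach}, this operator is positive definite for real $\lambda$ with $\operatorname{dist}(\lambda,\mathcal I)<\vartheta$. On the curve $\Gamma$ at distance $\vartheta/2$ from $\mathcal I$, both resolvents in
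\[
  X=\frac1{2\pi\I}\oint_\Gamma\big(z-T(w)\big)^{-1}F\,(z-\A_1)^{-1}\dif z
\]
are therefore uniformly bounded, and Cauchy's theorem gives $T(w)X-X\A_1=F$. Replacing $m_\perp$ by $m_\perp+X(\sigma,m_\parallel)$ transforms $\A$ into $\operatorname{diag}(\A_1,T(w))$. Hence, the quadratic form
\[
  \big\langle T(c^2-w^2)\sigma,\sigma\big\rangle+\norm{m_\parallel}^2+\norm{m_\perp+X(\sigma,m_\parallel)}^2
\]
defines a uniform weight. Properties~2 and~3 follow as in section~\ref{sec:weight}, since $\Gamma$ can be kept fixed locally in $\xi$.

To see that \eqref{eq:mach} is sharp for $d\ge2$, fix $\rho$ and scale to $c=1$. Let $y$ be a symmetric random variable with values in $\{-1,0,1\}$ and variance $\kappa^2$, $0<\kappa<1$. In the orthonormal basis $(1,y/\kappa)$ of $V=\operatorname{span}\{1,y\}$,
\[
  T(y)=\begin{pmatrix}0&\kappa\\\kappa&0\end{pmatrix},\qquad
  T\big((y+\kappa)^2\big)=\begin{pmatrix}2\kappa^2&2\kappa^2\\2\kappa^2&1+\kappa^2\end{pmatrix}.
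\]
Let $s^2$ be the largest eigenvalue of the second matrix, $\sigma$ its eigenvector, and $\psi=(1,-1)^T$. Then $\psi^T\sigma\ne0$, because $(1,1)^T$ is not an eigenvector. Choose $w=y/s$, one tangential velocity component $\beta w$ with $\beta\ne0$, and $\lambda=-\kappa/s$. Then $T(w)\psi=\lambda\psi$, the vector $(\sigma,\lambda\sigma)$ is an eigenvector of $\A_1$ for $\lambda$, and
\[
  \psi^TF(\sigma,\lambda\sigma)=-\beta\,\psi^TT\big(w(w-\lambda)\big)\sigma
  =-\beta\,\psi^TT\big((w-\lambda)^2\big)\sigma=-\beta\,\psi^T\sigma\ne0.
\]
Thus, $F(\sigma,\lambda\sigma)$ is not in the range of $T(w)-\lambda$. The eigenvector of $\A_1$ cannot be extended to one of $\A$, and $\A$ has a nontrivial Jordan block. As $\kappa\to1$ and $\beta\to0$, $\max|u|=\sqrt{1+\beta^2}/s\to1/2$. This establishes

\begin{theorem}
\label{thm:baro}
In every dimension, \eqref{eq:baro} has a uniform weight on each open set $\U$ satisfying \eqref{eq:mach}. In particular, Theorem~\ref{thm:conv} applies to all smooth solutions with $\rho>0$ and $\max|u|<\frac12\min c$. For $d\ge2$, the constant $\frac12$ is optimal for the existence of a weight: any larger constant admits Galerkin states whose flux Jacobian is not diagonalisable.
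\end{theorem}

\section{Summary and Conclusions}
\label{sec:sum}

For nondegenerate strictly hyperbolic systems, the behaviour of Galerkin projections near a constant state is decided by the trace condition \eqref{eq:trace}. If it holds, the discrete multiplication operator generates a weighted norm, uniformly in the basis, and the unmodified schemes converge spectrally. If it fails, no smallness of the uncertainty guarantees hyperbolicity at all polynomial degrees. A convex entropy does not decide the matter, as Theorem~\ref{thm:euler} shows.

Some questions remain. For multiple eigenvalues, the trace condition has only been proven to be necessary. The admissible size of the uncertainty has been found only for barotropic flow. Finally, the counterexamples use several random variables or, in the Fourier case, nonconvex sets of frequencies. It is not decided here whether more systems become admissible if only one random variable or only cubic cutoffs are allowed.

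\appendix

\section{Translation Rules}

For a real basis $(\varphi_i)$ of $V$, the notation corresponds to that of \cite{R} as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
& This article & Modal operators of \cite{R}\\
\midrule
Scalar product & $L^2(\Omega)$ & $\underline{\underline M}=(\int\varphi_i\varphi_j)_{ij}$\\[3pt]
Multiplication & $T(a)$ & $\underline{\underline a}=\underline{\underline M}^{-1}(\int a\varphi_i\varphi_j)_{ij}$\\[3pt]
Adjoint & $T(a)^*$ & $\underline{\underline M}^{-1}\underline{\underline a}^T\underline{\underline M}$\\[3pt]
Weight for a scalar speed $a>0$ & $H=T(a)$ & $\underline{\underline a}^T\underline{\underline M}$\\
\bottomrule
\end{tabular}
\end{center}

\section{Comparison with Results of Despr\'es, Po\"ette, and Lucor}

Counterexamples such as those in \cite{DPL} show that hyperbolicity can be lost for both the shallow water and the Euler equations. The results above separate the two systems. For shallow water, a loss requires velocity fluctuations violating \eqref{eq:mach}. For the Euler equations with $\gamma\ne3$, it occurs in every neighbourhood of every constant state.

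\section{Comparison with Results of Bardos, Tadmor, Duch\^ene, and Marstrander}

The convergence results for sharp cutoffs in \cite{BT,DM} need less regularity than Theorem~\ref{thm:conv} and allow large data. However, they rely on a constant matrix that makes the Jacobians symmetric. Theorem~\ref{thm:main} needs no such matrix. For example, the Jacobians of $f(u,v)=\big((u^2+v^2)/2,\;v+(v^2-u^2)/2\big)$ span $\R^{2\times2}$ together with $I$. Hence, no constant symmetric $J\ne0$ makes all $JA$ or all $AJ$ symmetric, but Theorems~\ref{thm:main}, \ref{thm:conv}, and~\ref{thm:two} apply at the origin.

For general sets $\K$, the trace condition is also necessary for linear stability of the Fourier method. Suppose that it fails on $\U_\delta$. The differences $2^a-2^b$, $a\ne b$, are distinct. Thus, the matrices $X_i$ in \eqref{eq:ring} represent multiplication by the real functions
\[
  \theta_i(x)=s+\sum_{a\ne b}(X_i)_{ab}\,\mathrm e^{\I(2^a-2^b)x_1},
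\]
projected onto the modes $k+2^ae_1$, $a=1,\dots,n$, for any $k$. Repeating section~\ref{sec:legendre} with Fej\'er means gives a trigonometric polynomial $q$ with values in $\U_\delta$ such that the compression of $A(\xi,q)$ to these modes has a nonreal eigenvalue. After replacing $\xi$ by $-\xi$ if necessary, its imaginary part is positive.

Let $k$ be a lattice point nearest to $2p\xi$, and let $\K$ consist of the ball of radius $p$ and the modes $\pm(k+2^ae_1)$. The diagonal block of $\mathcal L=-\sum_j\partial_jT(f_j'(q))$ for the modes $k+2^ae_1$ has an eigenvalue $z$ with $\operatorname{Re}z\ge p/C$ for large $p$. Since $f_j'(q)$ is smooth, its unit eigenvector $v$ satisfies $\norm{\mathcal Lv-zv}=O(p^{-\nu})$ for all $\nu$. If $\sup_{0\le t\le1}\norm{\mathrm e^{t\mathcal L}}$ were bounded by a power of $p$, Duhamel's formula would give $\norm{\mathrm e^{\mathcal L}v}\ge\frac12\mathrm e^{p/C}$ for large $p$, a contradiction. Hence, the scheme linearised at $q$ has no stability estimate with polynomial loss.

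\end{document}
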